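\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\rel}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Free Adequate Semigroups via Binary Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adequate semigroup, free object, birooted tree, binary relation}
\subjclass[2020]{20M10; 20M05, 08B20}

\begin{abstract}
We give a short, self-contained proof of Kambites' theorem that the pruned
birooted trees over an alphabet form the free adequate monoid, and that the
non-trivial ones form the free adequate semigroup. The proof rests on a
representation of an arbitrary adequate monoid by binary relations on its
idempotents. This reduces the universal property to the fact that graph
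morphisms compose, together with one induction along the trunk of a tree.
\end{abstract}

\maketitle

\section{Introduction}

Adequate semigroups were introduced by Fountain \cite{Fountain79} as a common
generalisation of inverse semigroups and cancellative monoids. Each element
$x$ of such a semigroup comes with idempotents $x^+$ and $x^*$, which take
over the roles played by $xx^{-1}$ and $x^{-1}x$ in the inverse case.
With these two operations the adequate semigroups form a quasivariety, and
so have free objects.

Munn \cite{Munn74} described free inverse semigroups by means of birooted
trees. The corresponding result for adequate semigroups is due to Kambites
\cite{Kambites11}: the elements of the free object are the birooted labelled
trees which have a directed path between the roots and admit no proper
retraction. This description underlies a quadratic time solution of the word
problem \cite{KambitesKazda} and recent work on coherency and growth
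\cite{AirdHeath,GouldJohnson}. It also has one-sided counterparts
\cite{Heath,KambitesLeft}. Branco, Gomes and Gould \cite{BGG} have described
the same free monoid in a different way, in terms of actions of a free monoid
on a semilattice.

Most of the work in Kambites' proof goes into the universal property. Given an
adequate monoid $M$, he defines by recursion a value in $M$ for each tree, and
then establishes, through a series of inductions on trees, that this value
respects the operations and is unchanged by retraction.

Our purpose here is to prove the same theorem without that construction. We
observe that every element $x$ of $M$ determines a binary relation on the
idempotents of $M$, in which $e$ is related to $f$ when
\[
(exf)^+=e \quad\text{and}\quad (exf)^*=f.
\]
A few lines of calculation, involving no trees, show that this is a
representation of $M$ which separates idempotents. Among binary relations,
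invariance under retraction is evident, since the relation defined by a tree
just records the ways of mapping that tree into a graph. Hence the pruned tree
of an expression determines $x^+$, where $x$ is the value of the expression in
$M$. We then recover $x$ itself by moving the start vertex along the trunk,
one edge at a time.

The paper is arranged as follows. Section~\ref{sec_prelim} collects the
identities we need. Sections~\ref{sec_trees} and~\ref{sec_algebra} set up
Kambites' monoid of trees and check that it is adequate. The new argument is
in Section~\ref{sec_free}, which ends with the main theorems. No result from
the literature is assumed in these sections. Section~\ref{sec_remarks}
compares the proof with earlier work and records the sources of its
ingredients, and Section~\ref{sec_app} gives a consequence for identities.

\section{Preliminaries}\label{sec_prelim}

For a semigroup $S$, let $S^1$ be $S$ with a new identity adjoined. We write
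$x\mathrel{\mathcal R^*}y$ if
\[
ux=vx \iff uy=vy \qquad\text{for all } u,v\in S^1,
\]
and define $\mathcal L^*$ dually. (If $S$ is already a monoid, it suffices to
test $u,v\in S$.) The semigroup is \textit{adequate} if its idempotents commute
and each element $x$ is $\mathcal R^*$-related to an idempotent $x^+$ and
$\mathcal L^*$-related to an idempotent $x^*$. The idempotents then form a
semilattice $E$, ordered by $e\le f \iff ef=e$.

If $x\mathrel{\mathcal R^*}e$ with $e\in E$, then $ee=1e$ gives $ex=x$. In
particular, $\mathcal R^*$-related idempotents $e$ and $f$ satisfy
$f=ef=fe=e$. Thus $x^+$ is unique, and dually so is $x^*$. Morphisms and
subalgebras are always understood to respect multiplication, $+$ and $*$, and
in the case of monoids also the identity. An adequate monoid [semigroup] is
\textit{free} on a subset $\Sigma$ if every function from $\Sigma$ to an
adequate monoid [semigroup] extends to exactly one morphism.

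\begin{proposition}\label{prop_basic}
In an adequate semigroup, the following hold for all elements $x,y$ and all
idempotents $e$.
\begin{itemize}
\item[(i)] $e^+=e=e^*$ and $x^+x=x=xx^*$;
\item[(ii)] $(xy)^+=(xy^+)^+$ and $(xy)^*=(x^*y)^*$;
\item[(iii)] $(ex)^+=ex^+$ and $(xe)^*=x^*e$;
\item[(iv)] $(xy)^+\le x^+$ and $(xy)^*\le y^*$.
\end{itemize}
\end{proposition}
\begin{proof}
By duality we need only consider $+$. Part (i) follows from the discussion
above. Since $y\mathrel{\mathcal R^*}y^+$, the definition of $\mathcal R^*$
gives $xy\mathrel{\mathcal R^*}xy^+$, whence (ii). Then
$(ex)^+=(ex^+)^+=ex^+$, which is (iii), and
$x^+(xy)^+=(x^+xy)^+=(xy)^+$, which is (iv).
\end{proof}

For a set $V$, let $\mathcal B(V)$ be the monoid of binary relations on $V$,
composed from left to right, with the unary operations
\begin{align*}
R^+&=\{(u,u) : (u,v)\in R \text{ for some } v\},\\
R^*&=\{(v,v) : (u,v)\in R \text{ for some } u\}.
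\end{align*}
We use $\mathcal B(V)$ simply as an algebra of the same signature as an
adequate monoid; it need not be adequate.

\section{Trees and Pruning}\label{sec_trees}

Fix a set $\Sigma$. By a \textit{graph} we mean a directed graph with edges
labelled by elements of $\Sigma$. A \textit{graph map} sends vertices to
vertices and edges to edges, preserving sources, targets and labels. The trees
of \cite{Kambites11} are defined as follows.

\begin{definition}
A \textit{tree} is a finite graph whose underlying undirected graph is a tree,
together with a \textit{start} vertex and an \textit{end} vertex joined by a
directed path from the former to the latter. This path, which may be empty, is
the \textit{trunk}.

A \textit{morphism} of trees is a graph map preserving the start vertex and the
end vertex. A \textit{retraction} is an idempotent morphism from a tree to
itself, and its image is a \textit{retract}. A tree is \textit{pruned} if its
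only retraction is the identity.
\end{definition}

We identify isomorphic trees. The \textit{trivial} tree has no edges. Each
$a\in\Sigma$ is identified with the \textit{base tree} consisting of one edge,
labelled $a$, from the start vertex to the end vertex. These trees are pruned.

Let $|X|$ denote the number of trunk edges of a tree $X$, and let
$v_0,\dots,v_{|X|}$ be its trunk vertices in order. For $0\le i\le j\le|X|$,
let $X[i,j]$ be the tree with the same graph as $X$, but with start $v_i$ and
end $v_j$. We write $X\sim Y$ if there are morphisms both from $X$ to $Y$ and
from $Y$ to $X$. This is an equivalence relation.

\begin{proposition}\label{prop_trunk}
If $X\sim Y$ then the trunks of $X$ and $Y$ spell the same word, and
$X[i,j]\sim Y[i,j]$ whenever $0\le i\le j\le|X|$.
\end{proposition}
\begin{proof}
A directed walk in a tree cannot double back along an edge, so the trunk is the
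only directed walk from start to end. A morphism $X\to Y$ therefore carries the
trunk of $X$, edge by edge, onto that of $Y$, and so is also a morphism
$X[i,j]\to Y[i,j]$. The same applies to a morphism $Y\to X$.
\end{proof}

\begin{proposition}\label{prop_core}
Every tree $X$ has a pruned retract $\ol X$, unique up to isomorphism. Moreover
$X\sim\ol X$, and $\ol X=\ol Y$ if and only if $X\sim Y$.
\end{proposition}
\begin{proof}
Let $\pi$ be a retraction of $X$ whose image $P$ is minimal under inclusion. If
$\sigma$ is a retraction of $P$, then $\sigma\circ\pi$ is a retraction of $X$.
Hence $\sigma(P)=P$, so $\sigma$ is the identity and $P$ is pruned.

Any retract of $X$ is equivalent to $X$, by way of the retraction and the
inclusion. So it remains to see that equivalent pruned trees $P$ and $Q$ are
isomorphic. Take morphisms $\alpha:P\to Q$ and $\beta:Q\to P$. By finiteness,
some positive power of $\beta\circ\alpha$ is idempotent, and is therefore the
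identity. The same is true of $\alpha\circ\beta$, so $\alpha$ is bijective.
\end{proof}

\section{Algebra on Trees}\label{sec_algebra}

\begin{definition}
Let $UT^1(\Sigma)$ be the set of all trees, with the following \textit{unpruned
operations}. The product $X\times Y$ is formed from disjoint copies of $X$ and
$Y$ by gluing the end of $X$ to the start of $Y$; it starts where $X$ starts
and ends where $Y$ ends. The unary operations are $X^{(+)}=X[0,0]$ and
$X^{(*)}=X[n,n]$, where $n=|X|$.

Let $T^1(\Sigma)$ be the set of pruned trees, with the \textit{pruned
operations}
\[
XY=\ol{X\times Y},\qquad X^+=\ol{X^{(+)}},\qquad X^*=\ol{X^{(*)}},
\]
and let $T(\Sigma)$ be the subset of non-trivial pruned trees.
\end{definition}

Gluing is associative, with the trivial tree as identity, and
$|X\times Y|=|X|+|Y|$. Reversing every edge and exchanging start with end
reverses products and exchanges the two unary operations, so we may argue by
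duality.

\begin{proposition}\label{prop_adequate}
Pruning is a surjective morphism $UT^1(\Sigma)\to T^1(\Sigma)$, and
$T^1(\Sigma)$ is an adequate monoid under the pruned operations.
\end{proposition}
\begin{proof}
Morphisms $X\to X'$ and $Y\to Y'$ glue to a morphism
$X\times Y\to X'\times Y'$. Together with Proposition~\ref{prop_trunk}, this
shows that $\sim$ is a congruence on $UT^1(\Sigma)$. By
Proposition~\ref{prop_core}, the quotient is $T^1(\Sigma)$ and the quotient map
is pruning. In particular, $T^1(\Sigma)$ is a monoid.

Let $X\in T^1(\Sigma)$. The tree $X^{(+)}\times X$ consists of two copies of
$X$ sharing their start vertex, and it retracts onto the second copy. Hence
$X^+X=X$. If $|X|=0$ then $X^+=X$, so $X$ is idempotent. Conversely, if $XX=X$
then $2|X|=|X|$, so $|X|=0$. Thus the idempotents are the pruned trees with
empty trunk. They include every $X^+$ and $X^*$, and they commute, since two
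such trees are glued in the same way in either order.

Let $A,B\in T^1(\Sigma)$. If $AX^+=BX^+$, then multiplying by $X$ gives
$AX=BX$. Conversely, suppose $AX=BX$, that is, $A\times X\sim B\times X$. By
Proposition~\ref{prop_trunk}, the trunks of $A$ and $B$ have the same length
$k$, and
\[
A\times X^{(+)}=(A\times X)[0,k]\ \sim\ (B\times X)[0,k]=B\times X^{(+)}.
\]
Hence $AX^+=BX^+$. So $X\mathrel{\mathcal R^*}X^+$, and dually
$X\mathrel{\mathcal L^*}X^*$.
\end{proof}

Trees also define binary relations. Let $G$ be any graph, with vertex set $V$.
For a tree $X$ with start $s$ and end $t$, put
\[
\Psi_G(X)=\{(h(s),h(t)) : h \text{ is a graph map from $X$ to $G$}\}.
\]
For instance, $\Psi_G(a)$ is the set of pairs $(u,v)$ such that $G$ has an edge
labelled $a$ from $u$ to $v$.

\begin{proposition}\label{prop_psi}
The map $\Psi_G:UT^1(\Sigma)\to\mathcal B(V)$ is a morphism, and $X\sim Y$
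implies $\Psi_G(X)=\Psi_G(Y)$.
\end{proposition}
\begin{proof}
A graph map on $X\times Y$ is a pair of graph maps, on $X$ and on $Y$, which
agree at the glued vertex; so $\Psi_G$ preserves products. It preserves the
unary operations because $X$, $X^{(+)}$ and $X^{(*)}$ have the same graph, and
the identity because the trivial tree can be sent to any vertex. Finally,
composing with a morphism $X\to Y$ shows that $\Psi_G(Y)\subseteq\Psi_G(X)$.
\end{proof}

\section{The Free Adequate Monoid and Semigroup}\label{sec_free}

\begin{proposition}\label{prop_gen}
The base trees generate the algebra $UT^1(\Sigma)$, and hence also
$T^1(\Sigma)$.
\end{proposition}
\begin{proof}
We show that each tree $X$ is generated, by induction on its number of edges.
The trivial tree is the identity. If $|X|>0$, then cutting at the first trunk
edge gives $X=P\times a\times Z$, where $a\in\Sigma$ and both $P$ and $Z$ have
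fewer edges than $X$. If $|X|=0$ and $X$ is non-trivial, choose an edge
incident with the start vertex, and let $Y$ be the tree with the same graph as
$X$ and with this edge as its trunk. Then $Y$ is generated by the preceding
case, and $X$ is either $Y^{(+)}$ or $Y^{(*)}$.
\end{proof}

Now let $M$ be an adequate monoid with semilattice of idempotents $E$. For
$x\in M$ and $e,f\in E$, write $e\rel{x}f$ if
\begin{equation}\label{eq_def}
(exf)^+=e \quad\text{and}\quad (exf)^*=f.
\end{equation}
By Proposition~\ref{prop_basic}(iii), this is equivalent to
\begin{equation}\label{eq_ineq}
e\le(xf)^+ \quad\text{and}\quad f\le(ex)^*.
\end{equation}
Let $\Phi(x)$ be the set of pairs $(e,f)$ with $e\rel{x}f$. The next
proposition is the heart of the proof.

\begin{proposition}\label{prop_phi}
The map $\Phi:M\to\mathcal B(E)$ is a morphism, and it is injective on $E$.
\end{proposition}
\begin{proof}
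The numerals (i)--(iv) refer to Proposition~\ref{prop_basic}.

For $p\in E$, condition \eqref{eq_def} with $x=p$ reads $e=epf=f$. Therefore
\begin{equation}\label{eq_idem}
\Phi(p)=\{(e,e) : e\le p\}.
\end{equation}
So $\Phi$ is injective on $E$, and $\Phi(1)$ is the identity relation.

If $e\rel{x}f$ then $e\le(xf)^+\le x^+$ by (iv). Conversely, if $e\le x^+$, put
$f=(ex)^*$. Then $exf=ex$ and $(ex)^+=ex^+=e$, so $e\rel{x}f$. In view of
\eqref{eq_idem}, this proves $\Phi(x)^+=\Phi(x^+)$. Dually,
$\Phi(x)^*=\Phi(x^*)$.

Suppose $e\rel{x}g\rel{y}f$. By \eqref{eq_ineq} we have $g=(yf)^+g$, so (iv)
and (ii) give
\[
e\le(xg)^+=\bigl(x(yf)^+g\bigr)^+\le\bigl(x(yf)^+\bigr)^+=(xyf)^+.
\]
Dually $f\le(exy)^*$, and so $e\rel{xy}f$.

Conversely, suppose $e\rel{xy}f$, and put $g=(ex)^*(yf)^+$. Then
$exg=ex(yf)^+$, so (ii) and (iii) give
\[
(exg)^+=(exyf)^+=e \quad\text{and}\quad (exg)^*=(ex)^*g=g.
\]
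Thus $e\rel{x}g$, and dually $g\rel{y}f$. Hence $\Phi(xy)=\Phi(x)\Phi(y)$.
\end{proof}

Fix a function $\chi:\Sigma\to M$. In the direct product of $UT^1(\Sigma)$ and
$M$, let $D$ be the subalgebra generated by the pairs $(a,\chi(a))$ for
$a\in\Sigma$. In other words, $(X,x)\in D$ when some expression over $\Sigma$
has value $X$ in $UT^1(\Sigma)$ and value $x$ in $M$. We must show that
$\ol X$ determines $x$. The following lemma reduces this to finding $x^+$.

\begin{lemma}\label{lemma_step}
Let $(X,x)\in D$ and $n=|X|$. If $n=0$ then $x=x^+$. If $n>0$ and the first
trunk edge has label $a$, then there is an $x'\in M$ with
\[
(X[1,n],x')\in D \quad\text{and}\quad x=x^+\chi(a)x'.
\]
\end{lemma}
\begin{proof}
Every element of $D$ is a possibly empty product whose factors are generators
or have the form $d^+$ or $d^*$ with $d\in D$, because these products form a
subalgebra containing the generators. Write $(X,x)$ in this way. Each factor
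$d^+$ or $d^*$ consists of a tree with empty trunk and an element of $E$. So if
$n=0$, no factor is a generator, and $x\in E$.

If $n>0$, split the product at the first factor which is a generator. This
gives
\[
X=P\times a\times Z \quad\text{and}\quad x=p\chi(a)z,
\]
where $(P,p),(Z,z)\in D$, $|P|=0$ and $p\in E$. Put $x'=(p\chi(a))^*z$. Since
$X[1,n]=(P\times a)^{(*)}\times Z$, we have $(X[1,n],x')\in D$. Also $x^+\le p$
by Proposition~\ref{prop_basic}(iv), so
\[
x^+\chi(a)x'=x^+\,p\chi(a)\,(p\chi(a))^*z=x^+\,p\chi(a)z=x^+x=x. \qedhere
\]
\end{proof}

\begin{lemma}\label{lemma_main}
If $(X,x),(Y,y)\in D$ and $X\sim Y$, then $x=y$.
\end{lemma}
\begin{proof}
Let $G$ be the graph with vertex set $E$ which has an edge labelled $a$ from
$e$ to $f$ precisely when $e\rel{\chi(a)}f$. By Propositions~\ref{prop_psi}
and~\ref{prop_phi}, the maps $(Z,z)\mapsto\Psi_G(Z)$ and $(Z,z)\mapsto\Phi(z)$
are morphisms $D\to\mathcal B(E)$. They agree on the generators, and so are
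equal. Hence
\[
\Phi(x)=\Psi_G(X)=\Psi_G(Y)=\Phi(y).
\]
Applying $+$ gives $\Phi(x^+)=\Phi(y^+)$, and therefore $x^+=y^+$.

We finish by induction on $n=|X|=|Y|$. If $n=0$, then $x=x^+=y^+=y$ by
Lemma~\ref{lemma_step}. If $n>0$, then by Proposition~\ref{prop_trunk} the two
trunks begin with the same letter $a$, and $X[1,n]\sim Y[1,n]$. Take $x'$ and
$y'$ as in Lemma~\ref{lemma_step}. The inductive hypothesis gives $x'=y'$, so
$x=x^+\chi(a)x'=y^+\chi(a)y'=y$.
\end{proof}

The two main theorems of \cite{Kambites11} now follow.

\begin{theorem}\label{thm_monoid}
For every set $\Sigma$, the monoid $T^1(\Sigma)$ is the free adequate monoid on
the set $\Sigma$ of base trees.
\end{theorem}
\begin{proof}
The monoid is adequate by Proposition~\ref{prop_adequate}. Given an adequate
monoid $M$ and a function $\chi:\Sigma\to M$, form $D$ as above. Since pruning
is a morphism, the set
\[
\{(\ol X,x) : (X,x)\in D\}
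\]
is a subalgebra of the direct product of $T^1(\Sigma)$ and $M$. Every pruned
tree occurs in it as a first coordinate, by Proposition~\ref{prop_gen}, and
does so with only one second coordinate, by Proposition~\ref{prop_core} and
Lemma~\ref{lemma_main}. It is therefore the graph of a morphism
$T^1(\Sigma)\to M$, and this morphism extends $\chi$. Uniqueness holds because
$\Sigma$ generates $T^1(\Sigma)$.
\end{proof}

\begin{theorem}\label{thm_semigroup}
For every set $\Sigma$, the set $T(\Sigma)$ with the pruned operations is the
free adequate semigroup on the set $\Sigma$ of base trees.
\end{theorem}
\begin{proof}
The pruning of a tree with an edge again has an edge. So $T(\Sigma)$ is closed
under multiplication, $+$ and $*$, and $T^1(\Sigma)$ is obtained from it by
adjoining an identity. It follows that $T(\Sigma)$ is adequate and, by
Proposition~\ref{prop_gen}, that $\Sigma$ generates it under these three
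operations.

Let $S$ be an adequate semigroup and $\chi:\Sigma\to S$ a function. Directly
from the definition, $S^1$ is an adequate monoid whose unary operations extend
those of $S$. By Theorem~\ref{thm_monoid}, $\chi$ extends to a morphism
$T^1(\Sigma)\to S^1$. As $\Sigma$ generates $T(\Sigma)$, this morphism maps
$T(\Sigma)$ into $S$, and its restriction is the only morphism
$T(\Sigma)\to S$ extending $\chi$.
\end{proof}

\section{Remarks}\label{sec_remarks}

The trees and their operations are due to Kambites, and
Propositions~\ref{prop_core}, \ref{prop_adequate} and~\ref{prop_gen} are
streamlined versions of results in \cite{Kambites11}. The use of morphisms in
both directions to characterise $\ol X=\ol Y$ appears in
\cite[Proposition~4.1]{KambitesKazda}, and is standard for cores of graphs
\cite{HellNesetril}.

The difference lies in the universal property. In \cite[Section~5]{Kambites11}
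this is obtained by defining two evaluation maps $\tau$ and $\rho$ on trees and
proving a sequence of thirteen statements about them. Here
Propositions~\ref{prop_psi} and~\ref{prop_phi} and
Lemmas~\ref{lemma_step} and~\ref{lemma_main} take their place. We never define
a value in $M$ by recursion on a tree, so we never have to check that such a
value respects the operations, nor to follow a retraction through the branches
of the tree. One idea from that section survives: Kambites rewrites the value
of a tree using the whole tree re-rooted at each trunk vertex, and
Lemma~\ref{lemma_step} is a one-step form of this.

The representation $\Phi$ has several antecedents. For an inverse monoid,
$\Phi(x)$ is the partial bijection $e\mapsto x^{-1}ex$ on the idempotents below
$xx^{-1}$, so $\Phi$ is the Munn representation \cite{Munn70}. In general,
\eqref{eq_ineq} combines into one relation the two maps $e\mapsto(ex)^*$ and
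$f\mapsto(xf)^+$ from which Fountain, Gomes and Gould \cite{FGG,GomesGould}
build their generalisations of that representation. Turning an operator on a
semilattice into a relation in this way is a familiar device in modal logic;
see \cite{Kikot}. The choice of $g$ in Proposition~\ref{prop_phi} is the one
which turns a product into a restricted product in Lawson's theory
\cite{Lawson91}, and labelled graphs on a semilattice of idempotents are used
by Kudryavtseva and Laan \cite{KudryavtsevaLaan}. The interpretation $\Psi_G$
is a standard tool in the equational theory of relations
\cite{AndrekaBredikhin}. Our contribution is to put $\Phi$ and $\Psi_G$
together to prove freeness.

Finally, the argument uses only a little information about $M$. It needs a
submonoid $E$ of commuting idempotents, containing the images of $+$ and $*$,
for which parts (i) and (ii) of Proposition~\ref{prop_basic} hold; parts (iii)
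and (iv) were deduced from these. Such an $M$ is an \textit{Ehresmann monoid}
\cite{Lawson91}. So the same proof shows that $T^1(\Sigma)$ is the free
Ehresmann monoid, as was also observed in \cite{Kambites11}.

\section{Applications}\label{sec_app}

Combining Theorem~\ref{thm_monoid} with the usual graph argument for relational
identities \cite{AndrekaBredikhin} shows that binary relations suffice to test
every identity of adequate monoids.

\begin{theorem}
An identity in multiplication, $+$, $*$ and $1$ holds in all adequate monoids
if and only if it holds in $\mathcal B(V)$ for every finite set $V$.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of variables, and let $X$ and $Y$ be the values of the
two sides in $UT^1(\Sigma)$. By Theorem~\ref{thm_monoid} and
Propositions~\ref{prop_core} and~\ref{prop_adequate}, the identity holds in all
adequate monoids exactly when $X\sim Y$. An assignment
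$\Sigma\to\mathcal B(V)$ amounts to a graph $G$ on $V$, and the two sides then
take the values $\Psi_G(X)$ and $\Psi_G(Y)$. These are equal if $X\sim Y$.

Conversely, suppose they are equal for every finite $G$, and take $G$ to be the
graph of $Y$. The identity map shows that the start and end of $Y$ form a pair
in $\Psi_G(Y)=\Psi_G(X)$, which means that there is a morphism $X\to Y$. By
symmetry, $X\sim Y$.
\end{proof}

\end{document}
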